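# Counting multi-tangent trajectories with Sperner's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpert and Katz bounded from below the number of maximally tangent trajectories of a traversally generic vector field. Their bound is an unspecified dimensional constant times a simplicial norm of the double of the manifold. We give a short, self-contained proof: label each point by the first boundary component that its forward trajectory meets, and apply Sperner's lemma. No normal forms, stratifications or localization lemma are needed. The proof gives the constant 1/2 in every dimension, which is the best constant independent of the dimension.

## 1. Introduction

### Definitions

Homology has real coefficients. The *simplicial norm* $\|h\|$ of a class $h$ is the infimum of $\sum|c_i|$ over the singular cycles $\sum c_i\sigma_i$ representing $h$.

The following definitions are those of [AK, K2]. Let $v$ be a smooth, nowhere zero vector field on a compact smooth $(n+1)$-manifold $Y$ with boundary. A *trajectory* is a maximal integral curve in $Y$. The field is *traversing* if every trajectory is defined on a compact time interval, possibly a point.

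Put $\partial_0Y=Y$ and $\partial_1Y=\partial Y$. For $j\ge1$, view $v$ as a section of the normal bundle of $\partial_jY$ in $\partial_{j-1}Y$, and let $\partial_{j+1}Y$ be its zero set. The field is *boundary generic* if each of these sections is transverse to zero. The *multiplicity* $m(a)$ of $a\in\partial Y$ is the largest $j$ with $a\in\partial_jY$.

Along a trajectory $\gamma$, the flow identifies all the normal spaces $T_aY/\mathbb Rv$ with one $n$-dimensional space $\mathsf T_*$. For $a\in\gamma\cap\partial Y$, the image $\mathsf T_a\subseteq\mathsf T_*$ of $T_a\partial_{m(a)}Y$ has codimension $m(a)-1$. A traversing, boundary generic field is *traversally generic* if, for every $\gamma$,

$$\mathsf T_*\longrightarrow\bigoplus_{a\in\gamma\cap\partial Y}\mathsf T_*/\mathsf T_a\quad\text{is surjective.}\tag{1}$$

In particular $\sum_a(m(a)-1)\le n$. The trajectories for which equality holds form the set $\operatorname{max\text{-}mult}(v)$.

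A boundary point of $\gamma$ that is not an endpoint of $\gamma$ is a tangency, so it has $m\ge2$. Hence **a trajectory meets $\partial Y$ in at most $n+2$ points**. Call it *full* if it meets $\partial Y$ in exactly $n+2$ points. Its multiplicities are then $(1,2,\dots,2,1)$, with $n$ twos, so it belongs to $\operatorname{max\text{-}mult}(v)$. Let $F(v)$ be the number of full trajectories.

### Previous results

**Theorem (Alpert–Katz [AK, Theorem 2]).** *Let $X$ be a compact oriented $(n+1)$-manifold with boundary, with double $D(X)$. Let $Z$ be a space with contractible universal cover. Let $\alpha:D(X)\to Z$ be a continuous map under which the fundamental group of each component of $\partial X$ has amenable image. Then every traversally generic field $v$ on $X$ satisfies*

$$\#\operatorname{max\text{-}mult}(v)\ge\operatorname{const}(n)\,\|\alpha_*[D(X)]\|,\qquad \operatorname{const}(n)>0.$$

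The proof in [AK] adapts Gromov's method [G2] and has three stages.

1. Katz's normal forms [K2], which rest on the Malgrange preparation theorem, stratify $D(X)$ with finitely many local models.
2. The Amenable Reduction Lemma discards certain simplices of a colored cycle.
3. The Localization Lemma bounds the norm by a stratified simplicial norm near the zero-dimensional strata. Its proof thickens the strata, builds a cycle from four pieces, and applies stage 2.

The constant comes from the stratified norms of the local models and is not computed. Its size is posed as a question in [AK, §4]. For closed hyperbolic 3-manifolds with balls removed, Katz had earlier obtained an explicit constant using spines [K1, Theorem 7.5].

Alpert [A] generalized the Localization Lemma, and Katz [K3] applied it to homology classes of other degrees. Capovilla, Casali and Moraschini [CCM] recently proved a more flexible version of the Amenable Reduction Lemma, which is stage 2. To my knowledge, no previous proof of the theorem avoids stages 1 and 3.

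### What is new

**Theorem 1.** *Let $M=Y\cup N$ be a closed oriented smooth $(n+1)$-manifold, where $Y$ and $N$ are compact codimension-zero submanifolds with $Y\cap N=\partial Y=\partial N$. Let $Z$ have contractible universal cover. Let $\alpha:M\to Z$ be a continuous map under which the fundamental group of each component of $N$ has amenable image. Then every traversally generic field $v$ on $Y$ satisfies*

$$\|\alpha_*[M]\|\le F(v).$$

**Corollary 2.** *Under the hypotheses of the Alpert–Katz theorem,*

$$\#\operatorname{max\text{-}mult}(v)\ \ge\ F(v)\ \ge\ \tfrac12\,\|\alpha_*[D(X)]\|.$$

*Proof.* Let $Y$ consist of two oppositely oriented copies of $X$, each carrying $v$. Join them by $N=\partial X\times[0,1]$ to form $M$. Collapsing the intervals gives a map $q:M\to D(X)$ with $q_*[M]=[D(X)]$. Apply Theorem 1 to $\alpha\circ q$. ∎

Thus we recover the whole theorem, with an explicit constant, while counting only one tangency pattern. Section 6 shows that equality can hold.

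The main contribution is the proof. Stages 1 and 3 are replaced by one explicit labeling of a covering space of $M$. Away from the starting points of full trajectories, at most $n+1$ labels occur locally, so a small $(n+1)$-simplex repeats a label. Around each starting point there is a simplex with a Sperner labeling, which contributes a single term. Tangencies of higher order never have to be analyzed.

Amenability enters through a standard averaging argument, which replaces stage 2 and which we prove in full. That argument comes from bounded cohomology [G1, I, BM]; see [B+, LS] for related uses of actions with amenable stabilizers. The labeling is related to Katz's gradient spines in dimension three [K1].

The proof of Theorem 1 assumes only textbook facts: the Hahn–Banach theorem, invariant means on amenable groups, the comparison lemma of homological algebra, basic singular homology and flows, and the implicit function theorem.

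## 2. The labeling

Put $d=n+1$ and $G=\pi_1(Z)$. Pull back the universal cover $\widetilde Z\to Z$ along $\alpha$. This gives a possibly disconnected covering $\widetilde M\to M$, on which $G$ acts freely with quotient $M$, and an equivariant map $\widetilde\alpha:\widetilde M\to\widetilde Z$. A tilde over a subset of $M$ denotes its preimage.

Let $S$ be the $G$-set of components of $\widetilde N$. The stabilizer of a component lying over a component $N_0$ of $N$ is conjugate to $\alpha_*\pi_1(N_0)$, so it is amenable. Any union of components of $\widetilde N$ is closed in $\widetilde M$.

Extend $v$ to a smooth field on $M$, allowing zeros outside $Y$. Let $\phi_t$ be its flow, lifted to $\widetilde M$. Since $v$ is traversing on $Y$, every forward orbit meets the closed set $\widetilde N$. Define $\lambda:\widetilde M\to S$ by

$$\lambda(x)=\text{the first component of }\widetilde N\text{ met by }\phi_t(x),\quad t\ge0.$$

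A tangential contact counts as a meeting. The function $\lambda$ is equivariant. It need not be continuous.

Labelings act on chains as follows. For a nonempty set $T$, let $E_k(T)$ be the real vector space with basis $T^{k+1}$, and put

$$\partial(t_0,\dots,t_k)=\sum_i(-1)^i(t_0,\dots,\widehat{t_i},\dots,t_k).$$

Coning to any element of $T$ shows that $E_*(T)$ is a resolution of $\mathbb R$. The alternated tuples

$$[t_0,\dots,t_k]=\frac1{(k+1)!}\sum_{\eta\in\operatorname{Sym}\{0,\dots,k\}}\operatorname{sgn}(\eta)\,(t_{\eta(0)},\dots,t_{\eta(k)})$$

obey the same boundary formula, and they vanish when an entry is repeated. Let $e_0,\dots,e_k$ be the vertices of the standard simplex $\Delta^k$. Any function $\ell$ from a space $W$ to $T$ then gives a chain map

$$\ell_\#:C_*(W)\to E_*(T),\qquad \ell_\#\sigma=[\ell(\sigma e_0),\dots,\ell(\sigma e_k)].$$

## 3. The labels compute the norm

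Call a finite chain $z\in C_d(\widetilde M)$ *fundamental* if it projects to a cycle representing $[M]$.

**Lemma 3.** *There is a linear functional $f$ on $E_d(S)$, of absolute value at most $1$ on each tuple, such that*

$$\|\alpha_*[M]\|=f(\lambda_\#z)\quad\text{for every fundamental chain }z.$$

*Proof.* We use the following observation twice.

$(*)$ *Let $K_*$ be a resolution of $\mathbb R$ by $\mathbb RG$-modules, and let $c:K_d\to\mathbb R$ be an invariant cocycle. For a fundamental chain $z$, the number $c(\psi z)$ is the same for all equivariant, augmentation-preserving chain maps $\psi:C_*(\widetilde M)\to K_*$.*

Indeed, $C_*(\widetilde M)$ is free over $\mathbb RG$, so two such maps differ by $\partial H+H\partial$ with $H$ equivariant [Br, Lemma I.7.4]. We have $c\partial=0$. The invariant cochain $cH$ descends to $M$, so it vanishes on $\partial z$, which projects to zero. This proves $(*)$.

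*A cocycle on $G$.* The simplicial norm is the $\ell^1$-distance from a representing cycle to the space of boundaries. By Hahn–Banach, some singular cocycle on $Z$, bounded by $1$ on simplices, takes the value $\|\alpha_*[M]\|$ on $\alpha_*[M]$. Let $\beta$ be its pullback to $\widetilde Z$.

There is an equivariant chain map $\theta:E_*(G)\to C_*(\widetilde Z)$ that sends each tuple to one singular simplex, compatibly with faces. In degree zero, take an orbit map. Inductively, for each tuple beginning with $1$, fill in the boundary already constructed, using contractibility of $\widetilde Z$, and then translate by $G$. Thus $b=\beta\theta$ is an invariant cocycle on $E_d(G)$, bounded by $1$ on tuples.

*Extension to $T=G\sqcup S$.* A *mean* on $G$ is a norm-one functional on $\ell^\infty(G)$ taking the value $1$ on the constant function $1$. We write means as integrals. An amenable subgroup fixes a mean on $G$: restrict functions to the subgroup and apply a left-invariant mean. Making one choice per orbit, we obtain means $\mu_t$ for $t\in T$ with $\mu_{gt}=g\mu_t$. For $g\in G$ we take $\mu_g$ to be evaluation at $g$. Define

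$$f(t_0,\dots,t_d)=\int\!\cdots\!\int b(g_0,\dots,g_d)\,d\mu_{t_d}(g_d)\cdots d\mu_{t_0}(g_0).$$

Then $f$ is invariant, is bounded by $1$ on tuples, and extends $b$. It is also a cocycle. To see this, integrate the identity $b(\partial(g_0,\dots,g_{d+1}))=0$ against $\mu_{t_{d+1}},\dots,\mu_{t_0}$, in that order. In each term, integration over the missing variable has no effect. The order of integration is never changed.

*Evaluation.* Since $G$ acts freely, there is an equivariant function $\kappa:\widetilde M\to G$. Applying $(*)$ first to $C_*(\widetilde Z)$ and then to $E_*(T)$ gives

$$\|\alpha_*[M]\|=\beta(\widetilde\alpha_*z)=\beta(\theta\kappa_\#z)=f(\kappa_\#z)=f(\lambda_\#z).\qquad∎$$

## 4. The labels near a point

Let $P\subset M$ be the set of starting points of full trajectories, so that $\#P=F(v)$.

**Lemma 4.**

(a) *Every point $p\in\widetilde M\setminus\widetilde P$ has a neighborhood on which $\lambda$ takes at most $n+1$ values.*

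(b) *For every $p\in\widetilde P$ there are coordinates $(y_0,\dots,y_n)$ centered at $p$, and labels $s_0,\dots,s_{n+1}\in S$, not necessarily distinct, such that near $p$*

$$\lambda=\begin{cases}s_i&\text{if } i \text{ is the least index with } y_i\le0,\\ s_{n+1}&\text{if } y_0,\dots,y_n>0.\end{cases}$$

*Proof.* Choose a smooth function $\rho$ on $M$, with $0$ as a regular value, such that $Y=\{\rho\ge0\}$ and $N=\{\rho\le0\}$. Lift it to $\widetilde M$ and put $h_x(t)=\rho(\phi_t x)$.

(a) If $\rho(p)<0$, then $\lambda$ is constant near $p$. Otherwise, let $t_+\ge0$ be the time at which the trajectory of $p$ in $\widetilde Y$ ends. Since $p\notin\widetilde P$, the arc $\phi_{[0,t_+]}(p)$ meets $\widetilde N$ in at most $n+1$ points. Let $A\subseteq S$ be the set of components it meets, and let $K$ be the union of the other components. Then $\#A\le n+1$ and $K$ is closed.

By maximality of the trajectory, there are times $t'>t_+$ arbitrarily close to $t_+$ with $h_p(t')<0$. Choose one for which $\phi_{[0,t']}(p)$ misses $K$. For all $x$ near $p$, we still have $h_x(t')<0$, and $\phi_{[0,t']}(x)$ still misses $K$. Hence $\lambda(x)\in A$.

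(b) Let the trajectory of $p$ meet $\widetilde N$ at the times $0=t_0<t_1<\dots<t_{n+1}$. Put $a_i=\phi_{t_i}(p)$, and let $s_i$ be the component containing $a_i$.

The locus $\partial_2Y$ is given by $\rho=v\rho=0$, and within it $\partial_3Y$ is given by $v(v\rho)=0$. So the multiplicities $(1,2,\dots,2,1)$, together with $h_p\ge0$ on $[0,t_{n+1}]$, give

$$h_p'(0)>0,\qquad h_p'(t_i)=0<h_p''(t_i)\quad(1\le i\le n),\qquad h_p'(t_{n+1})<0.$$

Choose $\delta>0$ so small that the intervals $J_i=[t_i-\delta,t_i+\delta]$ are disjoint and the following conditions hold for $x=p$:

- $h_x'>0$ on $J_0$, $\ h_x''>0$ on $J_1,\dots,J_n$, and $h_x(t_{n+1}+\delta)<0$;
- $h_x>0$ on each gap $[t_i+\delta,\,t_{i+1}-\delta]$;
- each arc $\phi_{J_i}(x)$ meets no component of $\widetilde N$ other than $s_i$.

These conditions are open, so they hold for all $x$ near $p$. Define

$$y_0(x)=\rho(x),\qquad y_i(x)=\min_{t\in J_i}h_x(t)\quad(1\le i\le n).$$

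If $y_0(x)\le0$, then $x\in s_0$. Otherwise the orbit of $x$ avoids $\widetilde N$ during $[0,\delta]$ and during the gaps. For $1\le i\le n$, it meets $\widetilde N$ during $J_i$ exactly when $y_i(x)\le0$, and then only in $s_i$. It always meets $s_{n+1}$ during $J_{n+1}$. This proves the formula for $\lambda$.

It remains to check that the $y_i$ are coordinates. Let $1\le i\le n$. By convexity and the implicit function theorem applied to $h_x'(t)=0$, the minimum defining $y_i(x)$ is attained at a time that depends smoothly on $x$ near $p$. So $y_i$ is smooth. Since $h_p'(t_i)=0$, its differential at $p$ is

$$dy_i=d(\rho\circ\phi_{t_i}).$$

Because $m(a_i)=2$, we have $\ker d\rho_{a_i}=T_{a_i}\partial_2\widetilde Y\oplus\mathbb Rv$. Therefore $dy_i$ vanishes on $v(p)$ and induces a functional on $\mathsf T_*$ with kernel $\mathsf T_{a_i}$. Condition (1) now says that $dy_1,\dots,dy_n$ are linearly independent at $p$. They all vanish on $v(p)$, whereas $dy_0(v(p))>0$. Hence $(y_0,\dots,y_n)$ is a chart centered at $p$. ∎

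## 5. Proof of Theorem 1

Let $\operatorname{sd}$ be the barycentric subdivision operator on singular chains, and let $u_0,\dots,u_d$ be the barycentric coordinates on $\Delta^d$. We need the signed form of Sperner's lemma [S].

**Lemma 5.** *Suppose that $\ell:\Delta^d\to\{0,\dots,d\}$ satisfies $u_{\ell(u)}>0$ for all $u$. Then $\ell_\#\operatorname{sd}^r\Delta^d=[0,\dots,d]$ for every $r\ge0$.*

*Proof.* We show by induction on $k$ that each face $Q=(e_{i_0},\dots,e_{i_k})$ satisfies $\ell_\#\operatorname{sd}^rQ=[i_0,\dots,i_k]$. This is clear for $k=0$. For $k>0$, only the labels $i_0,\dots,i_k$ occur on $Q$, so $\ell_\#\operatorname{sd}^rQ=c\,[i_0,\dots,i_k]$ for some number $c$. Taking boundaries and using the induction hypothesis gives $c\,\partial[i_0,\dots,i_k]=\partial[i_0,\dots,i_k]\ne0$. So $c=1$. ∎

*Proof of Theorem 1.* We may assume that $P$ is finite, since otherwise there is nothing to prove.

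**A Sperner simplex at each point of $P$.** For $p\in P$, choose a lift of $p$, and take the chart and the labels $s_0^p,\dots,s_d^p$ of Lemma 4(b). For small $\varepsilon>0$, define $\sigma_p:\Delta^d\to\widetilde M$ in this chart by

$$y_i=\varepsilon\,(u_{i+1}+\dots+u_d-u_i),\qquad 0\le i\le d-1.$$

On the hyperplane $\sum u_i=1$, this affine map has exactly one zero, namely

$$u=(2^{-1},2^{-2},\dots,2^{-d},2^{-d}).$$

So it is injective, and the zero lies in the interior of $\Delta^d$. For small $\varepsilon$, therefore, $\sigma_p$ projects to an embedded simplex $\bar\sigma_p$ in $M$ that has $p$ in its interior and contains no other point of $P$.

By Lemma 4(b), $\lambda(\sigma_p(u))=s^p_{\ell(u)}$, where

$$\ell(u)=\min\{\,i\in\{0,\dots,d\}: u_i\ge u_{i+1}+\dots+u_d\,\}.$$

This is a Sperner labeling. Indeed, suppose that $i=\ell(u)$ and $u_i=0$. Then $u_i=\dots=u_d=0$. So $i>0$, and $i-1$ also satisfies the defining inequality, a contradiction. Lemma 5 and the naturality of subdivision give

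$$\lambda_\#\operatorname{sd}^r\sigma_p=[s_0^p,\dots,s_d^p]\qquad\text{for all }r.\tag{2}$$

**The rest contributes nothing.** By excision, $H_d(M,M\setminus P)=\bigoplus_{p\in P}H_d(M,M\setminus\{p\})$. The image of $[M]$ in this group is represented by $\sum_p\pm\bar\sigma_p$, with signs given by the orientation. Hence, after subtracting a boundary, a cycle representing $[M]$ takes the form $\sum_p\pm\bar\sigma_p+\bar w$, where $\bar w$ is a chain in $M\setminus P$. Lifting each simplex of $\bar w$ gives a fundamental chain

$$z=\sum_{p\in P}\pm\sigma_p+w,\qquad w\in C_d(\widetilde M\setminus\widetilde P).$$

By Lemma 4(a) and the Lebesgue number lemma, for large $r$ each simplex of $\operatorname{sd}^rw$ carries at most $n+1$ labels. It has $n+2$ vertices, so a label is repeated. Thus

$$\lambda_\#\operatorname{sd}^rw=0.\tag{3}$$

The chain $\operatorname{sd}^rz$ is again fundamental. By Lemma 3, (2) and (3),

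$$\|\alpha_*[M]\|=f(\lambda_\#\operatorname{sd}^rz)=\sum_{p\in P}\pm f\big([s_0^p,\dots,s_d^p]\big)\le\#P=F(v).\qquad∎$$

## 6. The constants

In this section only, we use the Gromov–Thurston theorem [G1]: a closed oriented hyperbolic manifold of dimension $d\ge2$ satisfies $\|[M]\|=\operatorname{Vol}(M)/V_d$, where $V_d$ is the volume of the regular ideal $d$-simplex.

**Corollary 6.** *Let $M$ be a closed oriented hyperbolic manifold of dimension $n+1\ge2$. Let $U\subset M$ be an open set with smooth boundary whose closure lies in a topological open ball. Then every traversally generic field $v$ on the manifold with boundary $M\setminus U$ satisfies*

$$F(v)\ge\operatorname{Vol}(M)/V_{n+1}.$$

*Proof.* Every loop in $\overline U$ is null-homotopic in $M$. Apply Theorem 1 with $N=\overline U$, $Z=M$ and $\alpha=\mathrm{id}$. ∎

This is [AK, Theorem 1], with the three-dimensional constant of [K1] extended to all dimensions.

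**Equality in Corollary 2.** Let $X$ be the torus $\mathbb R^2/\mathbb Z^2$ with an open round disc of radius $R<1/2$ about the origin removed. Let $v$ be a constant field of irrational slope, with unit normal $\nu$. Every half-orbit on the torus is dense, so $v$ is traversing on $X$.

The field is tangent to $\partial X$ exactly at the points $\pm R\nu$, each of multiplicity $2$. Choose $R$ so that $2R$ lies outside the countable set $\{\nu\cdot k:k\in\mathbb Z^2\}$. Then these two points lie on different orbits. So $v$ is traversally generic and $\#\operatorname{max\text{-}mult}(v)=F(v)=2$.

The double $D(X)$ is a closed surface of genus two, so $\|[D(X)]\|=4$. The boundary of $X$ has cyclic fundamental group, so we may take $Z=D(X)$ and $\alpha=\mathrm{id}$. Both inequalities in Corollary 2 are then equalities.

Hence $1/2$ is the largest constant for which the Alpert–Katz theorem holds in all dimensions at once. In particular, the constant $1$ considered in [AK, §4] fails for $n=1$. We make no claim that $1/2$ is optimal for any fixed $n\ge2$.
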